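\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[A short proof of the boundary slope theorem]{A short proof of the boundary slope theorem\\ for the Markov ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Markov numbers, Farey fractions}

\begin{abstract}
Gaster determined the slopes of the lines along which the Markov numbers, indexed by relatively prime pairs, are always monotone. We give a short, self-contained proof of his theorem. A number is attached to each Farey interval, one inequality shows that these numbers increase from left to right, and a finite telescoping sum then compares Markov numbers along a line. Besides the Markov recursion, the proof uses only the determinant property of Farey sequences and the infinitude of the primes.
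\end{abstract}

\maketitle

\section{Introduction}

A \emph{Markov triple} is a solution in positive integers of
\begin{equation}\label{eq:markov}
x^2+y^2+z^2=3xyz~,
\end{equation}
and its entries are \emph{Markov numbers}. We recall their standard indexing (see \cite{Aigner,Bowditch}). The primitive vectors of $\bZ^2$, up to sign, label the complementary regions of a planar trivalent tree. The two regions along an edge form a basis $u,v$ of $\bZ^2$, and the regions at the ends of that edge are $u\pm v$. Numbers $m(v)=m(-v)$ are assigned to the regions by
\begin{equation}\label{eq:recursion}
m(1,0)=m(0,1)=m(-1,1)=1~,\qquad m(u+v)+m(u-v)=3\,m(u)\,m(v)~.
\end{equation}
This rule exchanges the two roots of \eqref{eq:markov} as a quadratic in $z$, so $(m(u),m(v),m(u+v))$ is a Markov triple for every basis $u,v$. The labels grow away from the initial vertex, since each step keeps the largest entry $z$ of a triple and replaces another entry $x$ by $3yz-x>z$.

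Let $\cQ$ be the set of primitive vectors $(q,p)$ with $0\le p\le q$, and write $m_{p/q}=m(q,p)$. Thus $m_{0/1}=1$, $m_{1/1}=2$, and all other labels on $\cQ$ are at least $m_{1/2}=5$. The \emph{Markov ordering} on $\cQ$ is defined by $v\prec_\cM v'$ when $m(v)<m(v')$. The uniqueness conjecture of Frobenius says that it is a total order.

Aigner \cite{Aigner} conjectured that $\prec_\cM$ is monotone along lines of slope $0$, $\infty$ and $-1$. This was established by combinatorial methods in \cite{RS,LPTV,LLRS}, and then by McShane \cite{McShane} using the stable norm of the modular torus. Lee, Li, Rabideau and Schiffler \cite{LLRS} proved monotonicity for all slopes outside $\left(-\frac54,-\frac87\right)$ and conjectured the sharp range, which Gaster found independently and proved.

\begin{theorem}[{Gaster \cite[Thm.\,1.1]{Gaster}}]\label{thm:main}
Put
\[
\sigma_-=-\frac{\log\left(\frac32+\frac12\sqrt5\right)}{\log\left(\frac32+\frac3{10}\sqrt5\right)}\approx-1.2417~,\qquad
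\sigma_+=-\frac{\log\left(\frac32+\frac34\sqrt2\right)}{\log\left(\frac43+\frac23\sqrt2\right)}\approx-1.1432~,
\]
and let $r$ be rational.
\begin{enumerate}[label=\normalfont(\roman*),leftmargin=1.2cm]
\item For $r<\sigma_-$, the numbers $m_{p/q}$ strictly decrease with $q$ on every line of slope $r$.
\item For $r>\sigma_+$, they strictly increase with $q$ on every line of slope $r$.
\item For $\sigma_-<r<\sigma_+$, there are lines of slope $r$ on which they are not monotone.
\end{enumerate}
\end{theorem}

The theorem is best understood through the quantity
\[
\ell(v)=\cosh^{-1}\left(\tfrac32m(v)\right)>0~,
\]
which orders $\cQ$ in the same way as $m$. By work of Cohn and Gorshkov \cite{Cohn,Gorshkov}, $2\ell(v)$ is the length of a simple closed geodesic on the modular torus. McShane and Rivin \cite{MR} showed that this length extends to a strictly convex norm on $\bR^2$, the stable norm. Correspondingly, $p/q\mapsto\ell(q,p)/q$ extends to a convex function, a version of Fock's function \cite{Fock}.

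Gaster's proof quotes this convexity, computes the one-sided derivatives of Fock's function by hyperbolic trigonometry, converts them into slopes of the norm ball, and obtains (iii) from the Siegel--Walfisz theorem. Huang \cite{Huang} gave a second proof, which covers non-primitive pairs as well (see also \cite{BH}). It rests on the Ptolemy inequality of \cite{LLRS}, and so on skein relations in cluster algebras. The closest earlier proof is that of O'Sullivan \cite[Cor.\,1.3]{OSullivan}, which applies to a whole family of Markov-type trees and, like the related work of Hines \cite{Hines}, needs no hyperbolic geometry. It constructs the continuous convex function on $[0,1]$, finds its one-sided derivatives, and carries its graph to the boundary of the norm ball.

The proof in this note stays with finite chains of Farey fractions. It does not extend $\ell$ to irrational directions, and it involves no continuity statement, derivative or change of variables.

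A \emph{Farey interval} will mean an interval $I=\left[\frac pq,\frac{p'}{q'}\right]\subset(0,1)$ with $qp'-pq'=1$. Let
\[
L_I(x,y)=\alpha_Ix+\beta_Iy
\]
be the linear form that agrees with $\ell$ at the \emph{end vectors} $(q,p)$ and $(q',p')$. We write $I<J$ when $\max I\le\min J$. Consecutive terms of a Farey sequence have determinant one \cite[Thm.\,28]{HW}, so any two distinct rationals in $(0,1)$ are joined by a finite chain of adjacent Farey intervals.

\begin{proposition}\label{prop:slopes}
Every $\beta_I$ is positive. The slopes $\sigma_I=-\alpha_I/\beta_I$ satisfy $\sigma_I<\sigma_J$ whenever $I<J$. Their infimum is $\sigma_-$ and their supremum is $\sigma_+$.
\end{proposition}

Theorem~\ref{thm:main} follows because the increment of $\ell$ along a line of slope $r$ is a positive combination of the numbers $r-\sigma_I$. In (iii), if $r=-b/c$ in lowest terms, the line $bx+cy=N$ works for every sufficiently large prime $N$.

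\begin{example}
From $m_{1/3}=13$, $m_{1/2}=5$ and $m_{2/3}=29$ one finds $\sigma_{[1/3,1/2]}\approx-1.222$ and $\sigma_{[1/2,2/3]}\approx-1.147$. On a line of slope $-\frac65$, the Markov numbers therefore increase with $q$ where $p/q<\frac13$ and decrease where $p/q>\frac23$. On $6x+5y=347$ this gives $m_{31/32}>m_{25/37}$ and $m_{7/52}<m_{1/57}$.
\end{example}

\begin{remark}
Several ingredients are known. Formula \eqref{eq:cosh} below is classical: see \cite{Bowditch} for its algebraic form and \cite[(2.1), (2.2)]{Minsky} for its geometric form. Hines \cite{Hines} uses the same recurrence to compute derivatives, and the $\beta_I$ are, up to a factor, his difference quotients. Inequality \eqref{eq:key} is an instance of the strict triangle inequality of \cite{MR}. Hines starts from its case $k=1$; having it for all $k$ lets us compare any two adjacent Farey intervals in one step. Linear interpolation between Farey rays is used in a convexity proof in \cite[Prop.\,5.2]{DGK}, and the Fibonacci and Pell sequences that yield $\sigma_\pm$ here do so in \cite{Huang} as well. Our contribution is the short route from the recursion to the theorem. No result of these papers is assumed.
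\end{remark}

\section{Markov triples with a common entry}

One formula gives both the monotonicity of $\sigma_I$ and the constants $\sigma_\pm$.

\begin{lemma}\label{lem:cosh}
Let $u,v$ be a basis of $\bZ^2$, and put $a=\ell(v)$. There is a real number $t$ such that
\begin{equation}\label{eq:cosh}
\cosh\ell(u+jv)=\coth a\,\cosh(t+ja)\qquad\text{for all }j\in\bZ~.
\end{equation}
Consequently,
\begin{equation}\label{eq:key}
\ell(u)+\ell(kv-u)>k\,\ell(v)\qquad\text{for all }k\in\bZ~.
\end{equation}
\end{lemma}

\begin{proof}
Put $x_j=\cosh\ell(u+jv)=\frac32m(u+jv)$. By \eqref{eq:recursion} we have $x_{j+1}+x_{j-1}=2x_j\cosh a$, so $x_j=Ae^{ja}+Be^{-ja}$ for some real $A$ and $B$. The Markov equation for $(m(u),m(v),m(u+v))$ reads
\[
\cosh^2a=2x_0x_1\cosh a-x_0^2-x_1^2=(x_1-e^{-a}x_0)(e^ax_0-x_1)=4AB\sinh^2a~.
\]
Since also $A+B=x_0>0$, we can write $2A=e^t\coth a$ and $2B=e^{-t}\coth a$. This is \eqref{eq:cosh}.

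As $\coth a>1$, it follows that $\ell(u+jv)>|t+ja|$. Hence $\ell(u)+\ell(u-kv)>|t|+|t-ka|\ge ka$, which is \eqref{eq:key} because $\ell$ is even.
\end{proof}

\section{Slope calculations}

\begin{proof}[Proof of Proposition~\ref{prop:slopes}]
Let $I<J$ be adjacent Farey intervals, with end vectors $u,v$ and $v,w$, where $v=(q,p)$. Since $\det(u,v)=\det(v,w)=1$, we have $u+w=kv$ for an integer $k$. The form $L_J-L_I$ vanishes at $v$, and its value at $w$ is
\[
\kappa=\ell(w)-\bigl(k\ell(v)-\ell(u)\bigr)~,
\]
which is positive by \eqref{eq:key}. Thus $(L_J-L_I)(x,y)=\kappa\,(qy-px)$, with $p,q>0$. Joining non-adjacent intervals by a chain, we obtain
\begin{equation}\label{eq:monotone}
\alpha_I>\alpha_J\quad\text{and}\quad\beta_I<\beta_J\qquad\text{whenever }I<J~.
\end{equation}

To find the extreme values, apply Lemma~\ref{lem:cosh} to the two bases in the following table. The last column is the Farey interval with end vectors $u+nv$ and $u+(n+1)v$, for $n\ge2$.
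\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccccc}
 & u & v & \cosh a & e^{a/2} & \coth a & I_n^\pm\\ \hline
- & (0,1) & (1,0) & \frac32 & \frac{1+\sqrt5}2 & \frac3{\sqrt5} & \bigl[\frac1{n+1},\frac1n\bigr]\\
+ & (1,0) & (1,1) & 3 & 1+\sqrt2 & \frac3{2\sqrt2} & \bigl[\frac n{n+1},\frac{n+1}{n+2}\bigr]
\end{array}
\]
In both rows $m(u)=m(u-v)=1$, so $\cosh t=\cosh(t-a)$ and $t=a/2$. Let $L_\pm(x,y)=\alpha_\pm x+\beta_\pm y$ be the linear form with $L_\pm(v)=a$ and $L_\pm(u)=\log(e^{a/2}\coth a)$. The table gives
\begin{align*}
\alpha_-&=\log\left(\tfrac32+\tfrac12\sqrt5\right)~, & \beta_-&=\log\left(\tfrac32+\tfrac3{10}\sqrt5\right)~,\\
\alpha_+&=\log\left(\tfrac32+\tfrac34\sqrt2\right)~, & \beta_+&=\log\left(\tfrac43+\tfrac23\sqrt2\right)~,
\end{align*}
so that $\sigma_\pm=-\alpha_\pm/\beta_\pm$. Because $\cosh^{-1}y=\log(2y)+O(y^{-2})$, formula \eqref{eq:cosh} shows that
\[
\varepsilon_n:=\ell(u+nv)-L_\pm(u+nv)=O(e^{-2na})\qquad\text{as }n\to\infty~.
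\]
The form $L_{I_n^\pm}-L_\pm$ takes the value $\varepsilon_{n+1}-\varepsilon_n$ at $v$ and $(n+1)\varepsilon_n-n\varepsilon_{n+1}$ at $u$. Therefore $L_{I_n^\pm}\to L_\pm$.

Any Farey interval $I$ satisfies $I_n^-<I<I_n^+$ for all large $n$, so \eqref{eq:monotone} gives
\[
0<\alpha_+\le\alpha_I\le\alpha_-\qquad\text{and}\qquad0<\beta_-\le\beta_I\le\beta_+~.
\]
Hence $\sigma_-\le\sigma_I\le\sigma_+$, and these bounds are the limits of $\sigma_{I_n^\pm}$. Finally, since all the coefficients are positive, \eqref{eq:monotone} gives $\sigma_I<\sigma_J$ for $I<J$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $v=(q,p)$ and $v'=(q',p')$ be points of $\cQ$ on a line of slope $r$, with $q<q'$. If $q=1$, then $p\le1\le p'$, so $r\ge0$; and $m(v)\le2<m(v')$, as (ii) requires. We may therefore assume that $p/q$ and $p'/q'$ lie in $(0,1)$. They are distinct, since $v$ and $v'$ are primitive.

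Take a chain $I_1,\dots,I_s$ of adjacent Farey intervals leading from $p/q$ to $p'/q'$. The rays through their end vectors cut the segment $vv'$ at successive points $v=z_0,z_1,\dots,z_s=v'$, and $z_i-z_{i-1}=\delta_i\,(1,r)$ with $\delta_i>0$. The forms $L_{I_i}$ and $L_{I_{i+1}}$ agree on the ray through $z_i$, so the following sum telescopes:
\begin{equation}\label{eq:telescope}
\ell(v')-\ell(v)=\sum_{i=1}^sL_{I_i}(z_i-z_{i-1})=\sum_{i=1}^s\delta_i\,\beta_{I_i}\,(r-\sigma_{I_i})~.
\end{equation}
By Proposition~\ref{prop:slopes}, every term is negative if $r<\sigma_-$, and every term is positive if $r>\sigma_+$. This proves (i) and (ii).

Now let $\sigma_-<r<\sigma_+$. By Proposition~\ref{prop:slopes} there are Farey intervals $I$ and $J$ with $\sigma_I<r<\sigma_J$. Consider the sectors
\[
S=\{(x,y):x>0,\ 0<y/x<\min I\}~,\qquad S'=\{(x,y):x>0,\ \max J<y/x<1\}~.
\]
If $v,v'\in S$, then each $I_i<I$ and every term of \eqref{eq:telescope} is positive. If $v,v'\in S'$, then each $I_i>J$ and every term is negative. It remains to find lines of slope $r$ that contain two points of $\cQ$ in each sector.

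Write $r=-b/c$ with $b,c$ relatively prime positive integers. For a prime $N$, let $\cL_N$ be the line $bx+cy=N$. Its lattice points form a two-sided arithmetic progression with step $(c,-b)$. It meets each of $S$ and $S'$ in a segment of length proportional to $N$, so for large $N$ each segment contains two lattice points. For any such point $(q,p)$, the number $\gcd(q,p)$ divides $bq+cp=N$ and is smaller than $N$, so $(q,p)\in\cQ$. This proves (iii).
\end{proof}

\begin{remark}
Vertical lines are handled by the same sum, with $(0,1)$ in place of $(1,r)$. Since $L_I(0,1)=\beta_I>0$ and $m_{0/1}<m_{1/1}$, the number $m_{p/q}$ increases with $p$ for fixed $q$. Together with (ii), this gives all three of Aigner's conjectures.
\end{remark}

\end{document}
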